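\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\Rat}{Rat}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Symmetric functions of several noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

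\begin{abstract}
We construct the quotient of an arbitrary nc operator ball by an arbitrary compact group of linear symmetries. It is again the unit ball of an operator space. Every bounded invariant nc-function factors through it uniquely, with the same norm, and has a linear fractional realization. For the symmetric group acting on the polyball in $d$ variables the quotient is the ball of an operator algebra, which is the disc algebra when $d=2$ and is noncommutative when $d\geq3$. This extends a theorem of Agler and Young to all $d$ and answers their question about uniqueness. For finite groups we also determine the range of the quotient map up to direct summands, and we remove the hypothesis of boundedness.
\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma:\C^d\to\C^d$ be the map whose components are the elementary symmetric polynomials. It is classical that the symmetric analytic functions on the polydisc $\D^d$ are precisely the functions $\Phi\circ\sigma$ with $\Phi$ analytic on $\sigma(\D^d)$, and that $\Phi$ is unique. When the variables do not commute, the symmetric polynomials form a free algebra on infinitely many generators, by a theorem of Wolf \cite{wolf}. One therefore expects an infinite-dimensional domain to take the place of $\sigma(\D^d)$.

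Agler and Young \cite{AY} found such a domain for two variables. Let $\M_n$ denote the $n\times n$ matrices and let
\[
B^d=\bigcup_{n\geq1}\{x\in\M_n^d:\ \max_i\|x^i\|<1\}
\]
be the \emph{polyball}. They showed that every bounded symmetric nc-function on $B^2$ factors, with the same bound, through the map
\begin{equation}\label{AYmap}
S(x)=(u,v^2,vuv,vu^2v,\dots),\qquad u=\tfrac12(x^1+x^2),\quad v=\tfrac12(x^1-x^2),
\end{equation}
from $B^2$ into the unit ball of the matrix-valued disc algebra. Their theorem differs from the classical one in four ways. It is confined to $d=2$, the uniqueness of the factor is left as a question, $S$ is far from onto, and the function must be bounded.

In this paper we deal with all four points. The following statement is a special case of Theorems \ref{main}, \ref{poly}, \ref{unbdd} and \ref{range}.

\begin{theorem}\label{intro1}
Let $d\geq2$. There are a unital operator algebra $\A_d$, with open matrix unit ball $\Omega$, and an analytic nc-map $S:B^d\to\Omega$, whose co-ordinates are homogeneous symmetric polynomials, with the following properties.
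\begin{enumerate}
\item For every bounded symmetric nc-function $\ph$ on $B^d$ there is exactly one analytic nc-function $\Phi$ on $\Omega$ such that $\ph=\Phi\circ S$. It satisfies $\|\Phi\|_\infty=\|\ph\|_\infty$.
\item The direct summands of points of $S(B^d)$ form a dense matrix convex subset $\Gamma$ of $\Omega$, namely the set of all rational points of $\Omega$.
\item Every symmetric nc-function $\ph$ on $B^d$, bounded or not, equals $\Phi\circ S$ for exactly one nc-function $\Phi$ on $\Gamma$, and $\Phi$ is analytic if and only if $\ph$ is.
\end{enumerate}
For $d=2$, $\A_d$ is the disc algebra and $S$ is the map \eqref{AYmap}. For $d\geq 3$, $\A_d$ is not commutative.
\end{theorem}

Rational points, and analyticity on $\Gamma$, are defined in Section \ref{unbounded}. For $d=2$ the set $\Gamma$ consists of the rational matrix functions of supremum norm less than $1$ on $\D$. One cannot replace $\Gamma$ by $\Omega$ in (3); see Remark \ref{sharp}.

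Part (1) depends neither on the shape of the polyball nor on the group.

\begin{theorem}\label{intro2}
Let $B$ be the open matrix unit ball of a finite-dimensional operator space $E$, and let $G$ be a compact group of linear maps that preserve $B$. There are an operator space $E_G$, with open matrix unit ball $\Omega$, and an analytic nc-map $S:B\to\Omega$ such that $\Phi\mapsto\Phi\circ S$ is a completely isometric isomorphism of $H^\infty(\Omega)$ onto the algebra $H^\infty(B)^G$ of bounded invariant nc-functions.
\end{theorem}

Together with the normalization $S(0)=0$, this property determines $E_G$ and $S$ up to a complete isometry (Proposition \ref{rigid}). For finite $G$, part (2) of Theorem \ref{intro1} also holds for every ball. Part (3) then holds for a class of domains that includes all invariant matrix convex domains and polynomial polyhedra.

The closest earlier result, apart from \cite{AY}, is due to Cushing, Pascoe and Tully-Doyle \cite{CPT}. They obtained a norm-preserving isomorphism for finite unitary groups acting on the \emph{row ball}, by means of an orthonormal system of generators; there the quotient is again a row ball. Agler, McCarthy and Young \cite{AMY} factored symmetric free holomorphic functions of two variables through a two-dimensional nc-manifold. That invariant polynomials always form a free algebra is a theorem of Lane and Kharchenko \cite{lane,khar}. Rational invariants of finite groups are treated in \cite{KPPV,DV}, and polynomial invariants of some compact groups, with a polynomial approximation result, in \cite{Lu}. For the algebras $H^\infty(B)$ and their classification see \cite{SS,SSSS}.

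\section{nc-Functions}\label{ncf}

For $d\leq\infty$ let $\M^d=\bigcup_n\M_n^d$. An \emph{nc-set} is a subset of $\M^d$ that is closed under direct sums and unitary conjugation. An \emph{nc-function} on it sends $n\times n$ tuples to $n\times n$ matrices and respects direct sums and similarities. Equivalently \cite[Chapter 2]{KVV}, it is graded and
\[
Tx=yT\quad\Longrightarrow\quad T\ph(x)=\ph(y)T
\]
for all rectangular matrices $T$. We define \emph{nc-maps} in the same way, and an \emph{$\M_m$-valued} nc-function is an $m\times m$ matrix of nc-functions. For $d<\infty$, an \emph{nc-domain} is an nc-set that is open at each level $n$. An operator on a Hilbert space $K$ is tacitly amplified to $\C^n\otimes K$ when necessary.

For an operator space $E$, let $\ball E$ be the union of the open unit balls of the spaces $\M_n(E)$, and let $H^\infty(\ball E)$ be the algebra of bounded nc-functions on it. Such functions are analytic at each level. If $\dim E<\infty$ they are sums of pointwise convergent series of homogeneous free polynomials \cite[Chapters 7 and 8]{KVV}.

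When $E=\C^d$ we call $B=\ball E$ an \emph{operator ball}. Its norm is $\|x\|=\|\sum x^i\otimes\delta_i\|$ for some linearly independent operators $\delta_1,\dots,\delta_d$. A \emph{pencil} on $K$ is a map $L(x)=\sum x^i\otimes L_i$ with $L_i$ bounded operators on $K$. It is \emph{contractive} if $\|L(x)\|\leq\|x\|$ for all $x\in\M^d$.

We shall use Ruan's theorem \cite[Section 2.3]{ER} in the following form. If norms on the spaces $\M_n(E)$ satisfy $\|g\oplus h\|=\max(\|g\|,\|h\|)$ and $\|\alpha g\beta\|\leq\|\alpha\|\|g\|\|\beta\|$, then they come from an operator space structure, and $\|g\|=\sup\|\Lambda(g)\|$ over all complete contractions $\Lambda:E\to\M_m$, $m\geq1$.

A \emph{compression} of a tuple $x$ is a tuple $V^*xV$ with $V$ an isometry. An nc-set is \emph{matrix convex} if it is closed under compressions; each of its levels is then convex.

\begin{definition}
An nc-domain $D\subset\M^d$, $d<\infty$, is \emph{hereditary} if it contains the compression of each $x\in D$ to $H_1\ominus H_2$ whenever $H_2\subsetneq H_1$ are invariant subspaces of $x$. It is \emph{disc-convex} if $y(0)\in D$ whenever $y$ is an $\M_n^d$-valued function, analytic near the closed unit disc, that maps the unit circle into $D$.
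\end{definition}

Matrix convex nc-domains have both properties. So do the polynomial polyhedra $\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials. The next fact is well known.

\begin{lemma}\label{alg}
If $\ph$ is an nc-function on a hereditary nc-domain $D$ and $x\in D$, then $\ph(x)=f(x)$ for some free polynomial $f$.
\end{lemma}
\begin{proof}
Let $x$ be $n\times n$, let $y$ be the direct sum of $n$ copies of $x$, and let $\xi$ be the direct sum of the standard basis vectors of $\C^n$. The vectors $f(y)\xi$ form an invariant subspace of $y$. The restriction of $y$ to it lies in $D$ and is intertwined with $y$ by the inclusion. So the subspace is invariant under $\ph(y)$, and $\ph(y)\xi=f(y)\xi$ for some $f$.
\end{proof}

\section{First returns}\label{returns}

Let $G$ be a compact subgroup of $GL_d(\C)$, with Haar probability measure $d\ga$. It acts on $d$-tuples by $(\ga x)^i=\sum_j\ga_{ij}x^j$. Let $\PP$ be the algebra of free polynomials, $\PP_k$ its part of degree $k$, and $\PP^G$ the subalgebra of invariants. For a word $w=w_1\cdots w_k$ write $x^w=x^{w_1}\cdots x^{w_k}$. Put
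\[
Rf=\int_G f\circ\ga\,d\ga .
\]
For $1\leq j\leq k$ let $R_j$ be the projection $R\otimes1$ on $\PP_k=\PP_j\otimes\PP_{k-j}$. If $0<i<j$, both $R_iR_j$ and $R_jR_i$ equal $R\otimes R\otimes 1$ on $\PP_i\otimes\PP_{j-i}\otimes\PP_{k-j}$. Thus the $R_j$ commute. More generally, if $J\subset\{1,\dots,k-1\}$ cuts a word of length $k$ into segments of lengths $k_1,\dots,k_r$, then
\begin{equation}\label{cut}
R_J:=R_k\prod_{j\in J}R_j=R\otimes\dots\otimes R\quad\text{on }\PP_{k_1}\otimes\dots\otimes\PP_{k_r}.
\end{equation}
Define a projection $Q$ on $\PP_k$, $k\geq 1$, by
\[
Q=R_k\prod_{j<k}(1-R_j)=\sum_J(-1)^{|J|}R_J .
\]
Let $W_k=Q\PP_k$ and $W=\bigoplus_{k\geq1}W_k$. Fix a basis $s_0,s_1,\dots$ of $W$ consisting of homogeneous polynomials, and define
\[
S(x)=(s_0(x),s_1(x),\dots).
\]
If $\dim W<\infty$, our sequences are understood to be finite. The following is a form of the Lane--Kharchenko theorem; compare \cite{CPT}.

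\begin{lemma}\label{free}
The polynomials $s_j$ freely generate $\PP^G$.
\end{lemma}
\begin{proof}
The projections $R_J\prod_{j<k,\,j\notin J}(1-R_j)$ annihilate one another and add up to $R_k$. By \eqref{cut}, the one indexed by $J$ is $Q\otimes\dots\otimes Q$ on $\PP_{k_1}\otimes\dots\otimes\PP_{k_r}$. Hence $R\PP_k$ is the direct sum of the spaces $W_{k_1}\otimes\dots\otimes W_{k_r}$ with $k_1+\dots+k_r=k$.
\end{proof}

A sequence $g=(g^0,g^1,\dots)\in\M_n^\infty$ therefore defines a unital homomorphism $f\mapsto g\ev{f}$ from $\PP^G$ to $\M_n$ with $g\ev{s_j}=g^j$. In particular $S(x)\ev f=f(x)$. The matrices
\[
g_w=g\ev{Qx^w}
\]
determine $g$, and they depend linearly on $g$.

Whenever $\pi$ is a continuous unitary representation of $G$, we write $e=\int\pi(\ga)\,d\ga$ for the projection onto the fixed vectors, and $q=1-e$. A matrix tuple $X$, or a pencil $L$, is \emph{covariant} for $\pi$ if, respectively,
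\[
\ga X=\pi(\ga)^*X\pi(\ga),\qquad L(\ga x)=\pi(\ga)L(x)\pi(\ga)^*\qquad(\ga\in G).
\]
Any pencil $L'$ on $K'$ \emph{induces} a covariant pencil $L$ on $L^2(G,K')$. Here $\pi$ is left translation and $L(x)$ is multiplication by $\ga\mapsto L'(\ga\inv x)$. The fixed vectors are the constants, which we identify with $K'$.

If $X$ is covariant, then $S(X)$ commutes with $\pi$, and so with $e$. We say that $X$ \emph{realizes} $g\in\M_n^\infty$ if it acts on a space $\C^n\oplus H$, the fixed space is $\C^n$, and $S(X)|\C^n=g$. Then $g$ is a direct summand of $S(X)$. We write $X_{11},X_{12},X_{21},X_{22}$ for the blocks of $X$.

The next lemma says that $W$ records the paths that leave the fixed space and come back to it for the first time at their last step.

\begin{lemma}\label{first}
Let $w$ denote a word of length $k\geq 1$.
\begin{enumerate}
\item If $X$ realizes $g$, then $g_w=eX^{w_1}qX^{w_2}q\cdots qX^{w_k}e$, as an operator on $\C^n$.
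\item If $L$ is a covariant pencil on $K$, put $L[w]=eL_{w_1}qL_{w_2}q\cdots qL_{w_k}e$, an operator on $eK$. Then, with $Q$ acting on the polynomial factor,
\[
Q\big(eL(x)^ke\big)=\sum_{|w|=k}x^w\otimes L[w]=\sum_{|w|=k}Qx^w\otimes L[w].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For any polynomial $f$, the operator $(Rf)(X)=\int\pi(\ga)^*f(X)\pi(\ga)\,d\ga$ commutes with $e$, and $(Rf)(X)e=ef(X)e$. By \eqref{cut}, $e(R_Jx^w)(X)e$ is obtained from $eX^{w_1}\cdots X^{w_k}e$ by inserting $e$ after each position in $J$. Summing with the signs $(-1)^{|J|}$ gives (1). The first equality in (2) follows in the same way from $R(L(x)^j)=\int\pi(\ga)L(x)^j\pi(\ga)^*d\ga$. The second holds because $Q^2=Q$.
\end{proof}

\begin{lemma}\label{finite}
Let $g\in\M_n^\infty$ have finitely many nonzero terms, and let $D\subset\M^d$ be an nc-domain containing $0\in\C^d$. For all sufficiently small $t\in\C$, $tg$ is realized by a covariant tuple in $D$.
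\end{lemma}
\begin{proof}
Suppose $g_w=0$ for $|w|>N$. Let $U_0=\C$ and $U_j=(1-R)\PP_j$ for $1\leq j\leq N$. Let $G$ act by $f\mapsto f\circ\ga\inv$, and give each $U_j$ an invariant inner product. The fixed space of $\bigoplus_jU_j\otimes\C^n$ is $U_0\otimes\C^n=\C^n$. For $\eps>0$ and $f\in U_j$ put
\[
X^i(f\otimes\xi)=t\eps^{-j}\,1\otimes g\ev{Q(x^if)}\xi+\eps\,(1-R)(x^if)\otimes\xi,
\]
omitting the last term if $j=N$. This tuple is covariant, since $Q(f\circ\ga)=Qf$ and $R$ commutes with the action.

Let $X$ realize $h$. By Lemma \ref{first}, $h_w=0$ for $|w|>N+1$, and otherwise
\[
h_w=t\,g\big\langle Q\big(x^{w_1}(1-R)(x^{w_2}\cdots(1-R)x^{w_k})\big)\big\rangle .
\]
If $f_1,f_2$ are homogeneous of positive degree and $f_2$ is invariant, then $R(f_1f_2)=(Rf_1)f_2$ is fixed by $R_{\deg f_1}$, so $Q(f_1f_2)=0$. The factors $1-R$ may therefore be deleted one by one from the left, and $h=tg$. Finally $X\in D$ if we first fix $\eps$ small and then take $t$ small.
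\end{proof}

\section{Linear fractional maps}\label{lft}

For a contraction $p=[p_{ij}]:\C^l\oplus K\to\C^m\oplus K$ and an operator $Y$ on $\C^n\otimes K$ with $\|Y\|<1$, put
\[
\F_p(Y)=p_{11}+p_{12}Y(1-p_{22}Y)\inv p_{21}.
\]
It is a standard fact that $\|\F_p(Y)\|\leq1$; see \cite[Section 4]{AY}. We need the following variant.

\begin{lemma}\label{schur}
If $\|T\|=r<1$, $e$ is an orthogonal projection and $q=1-e$, then $\|eT(1-qT)\inv e\|\leq r$.
\end{lemma}
\begin{proof}
Let $\xi=e\xi$ and $\eta=(1-qT)\inv\xi$, so that $\eta=\xi+qT\eta$. Then
\[
\|eT\eta\|^2+\|qT\eta\|^2\leq r^2\|\eta\|^2\leq r^2\|\xi\|^2+\|qT\eta\|^2.\qedhere
\]
\end{proof}

The next result is due to Agler and McCarthy \cite{AM} when the $\delta_i$ are matrices, and to Ball, Marx and Vinnikov \cite{BMV} in general. We include a short proof by the factorization method of Blecher and Paulsen; see \cite[Chapter 18]{paulsen}.

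\begin{proposition}\label{transfer}
Let $\ph$ be an $\M_m$-valued nc-function on an operator ball $B$ with $\|\ph\|_\infty\leq1$. Then $\ph(x)=\F_p(L(x))$ for some contractive pencil $L$ on a Hilbert space $K$ and some contraction $p$ on $\C^m\oplus K$.
\end{proposition}
\begin{proof}
Call a function of this form, with rectangular values allowed, a transfer function. Transfer functions are bounded by $1$. They include the constant contractions and the contractive pencils on finite-dimensional spaces. They are closed under direct sums and, by cascade connection, under products.

For a matrix polynomial $f$ let $N(f)$ be the infimum of the $t>0$ for which $f/t$ is a transfer function. The properties just listed show that $N$ is a submultiplicative family of matrix norms on $\PP$ that satisfies Ruan's axioms and $N(1)=1$. By the theorem of Blecher, Ruan and Sinclair \cite{BRS}, any such family is given by $N(f)=\|f(X)\|$ for some tuple $X$ of Hilbert space operators.

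Every finite-dimensional compression $\delta'$ of the pencil $\delta$ has $\|\delta'(X)\|=N(\delta')\leq1$. So the finite-dimensional compressions of $X$ lie in the closure of $B$. They converge strongly to $X$, whence $N(f)\leq\sup_B\|f\|$. Thus every polynomial of supremum norm less than $1$ is a transfer function.

The Ces\`aro means of the homogeneous expansion of $\ph$, multiplied by scalars that increase to $1$, are such polynomials, and their coefficients converge to those of $\ph$. Realize each of them, and let $p$ and $L$ be ultraproducts of the resulting contractions and pencils. The coefficient of $x^w$ in $\F_p(L(x))$ is $p_{12}L_{w_1}p_{22}\cdots p_{22}L_{w_k}p_{21}$. It is the limit of the corresponding coefficients of the polynomials, and so is the constant term. Hence $\F_p(L(x))=\ph(x)$.
\end{proof}

\section{A realization theorem}\label{realize}

Let $B=\ball E$ be an operator ball in $\M^d$ and suppose that $\ga B=B$ for all $\ga\in G$. Contractive pencils then induce contractive pencils. Compactness of $G$ is no restriction here: any group of linear maps preserving $B$ has compact closure, with the same bounded invariant nc-functions.

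For $g\in\M_n^\infty$ with finitely many nonzero terms, define
\begin{equation}\label{norm}
g(L)=\sum_{w}g_w\otimes L[w],\qquad\|g\|=\sup_L\|g(L)\|,
\end{equation}
where $w$ runs over the nonempty words and $L$ over all contractive covariant pencils. The supremum is finite, and Ruan's axioms clearly hold. Let $\Pi_kg$ be obtained from $g$ by replacing $g^j$ with $0$ whenever $\deg s_j\neq k$.

\begin{lemma}\label{space}
Formula \eqref{norm} defines norms. The co-ordinates $g\mapsto g^j$ are continuous, and they separate the points of the completion.
\end{lemma}
\begin{proof}
Replacing $L$ by $\lambda L$, $|\lambda|=1$, shows that $g\mapsto\sum_k\lambda^k\Pi_kg$ is isometric. Hence each $\Pi_k$ is contractive, and so are the Ces\`aro means of $\sum_k\Pi_k$.

Suppose $g=\Pi_kg\neq0$. Let $L'_i$ be a small multiple of left multiplication by $x^i$ on $\PP$, truncated at degree $k$. Then $L'$ is contractive, and the products $L'_{w_1}\cdots L'_{w_k}$ are linearly independent. The induced pencil satisfies $eL(x)^ke=R(L'(x)^k)$. By Lemma \ref{first}(2),
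\[
g(L)=\sum_{|w|=k}g_w\otimes L'_{w_1}\cdots L'_{w_k}\neq0 .
\]
So \eqref{norm} is a norm. Since $\Pi_k$ has finite rank, the co-ordinates are continuous. The Ces\`aro means converge strongly to the identity on a dense set, and hence on the completion. So an element of the completion whose co-ordinates all vanish is zero.
\end{proof}

Let $E_G$ be the completion of the first level, an operator space of scalar sequences, and put
\[
\Omega=\ball E_G\subset\M^\infty .
\]
This is an nc-domain in $\M^\infty$ in the sense of \cite{AY}. For each contractive covariant pencil $L$, the map $g\mapsto g(L)$ extends to a complete contraction on $E_G$. The next theorem contains Theorem \ref{intro2}.

\begin{theorem}\label{main}
With these definitions the following statements hold.
\begin{enumerate}
\item $S$ is an analytic nc-map from $B$ to $\Omega$, and $\|S(x)\|\leq\|x\|$.
\item An analytic nc-function on $\Omega$ that vanishes on $S(B)$ is identically zero.
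\item For every invariant $\M_m$-valued nc-function $\ph$ on $B$ with $\|\ph\|_\infty\leq1$ there is an analytic $\M_m$-valued nc-function $\Phi$ on $\Omega$ with $\|\Phi\|_\infty\leq1$ and $\ph=\Phi\circ S$.
\end{enumerate}
Moreover, there are a contractive covariant pencil $M$ on a Hilbert space $K$ and a contraction $p$ on $\C^m\oplus eK$ such that
\begin{equation}\label{formula}
\Phi(g)=\F_p(g(M))\qquad(g\in\Omega).
\end{equation}
Consequently $\Phi\mapsto\Phi\circ S$ is a completely isometric isomorphism of $H^\infty(\Omega)$ onto $H^\infty(B)^G$.
\end{theorem}
\begin{proof}
(1) By Lemma \ref{first}(2), $(\Pi_kS(x))(L)=eL(x)(qL(x))^{k-1}e$. Hence $\|\Pi_kS(x)\|\leq\|x\|^k$. The series $\sum_k\Pi_kS(x)$ therefore converges in $\M_n(E_G)$, locally uniformly on $B$, and its sum has the co-ordinates of $S(x)$. Thus $S$ is analytic, and
\begin{equation}\label{SL}
S(x)(L)=eL(x)\big(1-qL(x)\big)\inv e .
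\end{equation}
Lemma \ref{schur} gives $\|S(x)\|\leq\|x\|$. Since its co-ordinates are free polynomials, $S$ is an nc-map.

(2) Suppose $\Phi\circ S=0$, and let $g\in\Omega$ have finitely many nonzero terms. By Lemma \ref{finite}, for small $t$ we have $S(X)=tg\oplus h$ with $X\in B$. Both summands lie in $\Omega$, so $\Phi(tg)=0$. By analytic continuation in $t$, $\Phi(g)=0$. Such $g$ are dense in $\Omega$.

(3) By Proposition \ref{transfer}, $\ph(x)=\F_p(L'(x))$ for a contractive pencil $L'$ on some $K'$. Let $L$ be the induced pencil on $K=L^2(G,K')$, so that $eK=K'$. Let $\Delta$ be the operator on $K$ that applies $p_{22}$ pointwise; it commutes with $\pi$. Since $\ph(x)=\int\ph(\ga\inv x)\,d\ga$,
\begin{equation}\label{avg}
\ph(x)=p_{11}+p_{12}\,eL(x)\big(1-\Delta L(x)\big)\inv e\,p_{21}.
\end{equation}

We absorb into the pencil the part of $\Delta$ that acts off the fixed space. Put $Z=\Delta q$ and $M(x)=(e+Z)L(x)$. As $e+Z$ is a contraction commuting with $\pi$, the pencil $M$ is contractive and covariant. Also $eM=eL$ and $qM=ZL$. Fix $x\in B$ and put
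\[
Y=L(x)(1-ZL(x))\inv,\qquad y=S(x)(M).
\]
By \eqref{SL}, $y=eYe$, and by (1), $\|y\|<1$. We have the factorization
\[
1-\Delta L(x)=(1-\Delta eY)(1-ZL(x)).
\]
So $1-\Delta eY$ is invertible. It leaves $\C^n\otimes eK$ invariant and acts there as the invertible operator $1-p_{22}y$. Therefore
\[
eL(x)(1-\Delta L(x))\inv e=eY(1-\Delta eY)\inv e=y(1-p_{22}y)\inv ,
\]
and \eqref{avg} becomes $\ph(x)=\F_p(S(x)(M))$.

Define $\Phi$ by \eqref{formula}. The map $g\mapsto g(M)$ is the amplification of a completely contractive linear map. Hence $\Phi$ is analytic, respects direct sums and similarities, and is bounded by $1$.

For the last assertion, composition with $S$ is a completely contractive homomorphism into $H^\infty(B)^G$ by (1). It is injective by (2), and it is surjective with completely contractive inverse by (3).
\end{proof}

No other ball has this property. Related rigidity theorems for finite-dimensional balls appear in \cite{SS,SSSS}.

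\begin{proposition}\label{rigid}
Let $E'$ be a complete operator space and $S':B\to\Omega'=\ball E'$ an nc-map with $S'(0)=0$. Suppose that composition with $S'$ is a completely isometric isomorphism of $H^\infty(\Omega')$ onto $H^\infty(B)^G$. Then $S'=T\circ S$ for some surjective linear complete isometry $T:E_G\to E'$.
\end{proposition}
\begin{proof}
Define $\alpha:H^\infty(\Omega')\to H^\infty(\Omega)$ by $\alpha(\Phi')\circ S=\Phi'\circ S'$. The closed unit balls of our three algebras are compact under pointwise convergence, and the two composition maps are continuous bijections between them. So $\alpha$ is a homeomorphism of the unit balls.

Regard functionals $\Lambda$ on $E'$ as nc-functions on $\Omega'$. For $g\in\Omega$ of size $n$, the linear map $\Lambda\mapsto\alpha(\Lambda)(g)$ is weak$^*$ continuous on the dual ball. By the Krein--Smulian theorem it equals $\Lambda\mapsto\Lambda(\Psi(g))$ for some $\Psi(g)\in\M_n(E')$. If $\Lambda:E'\to\M_m$ is a complete contraction, then $\Lambda\circ\Psi=\alpha(\Lambda)$ is bounded by $1$ and vanishes at $0$. The Schwarz lemma gives $\|\Psi(g)\|\leq\|g\|$. Thus $\Psi:\Omega\to\Omega'$ is an analytic nc-map with $\Psi\circ S=S'$.

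In the same way we obtain $\Psi':\Omega'\to\Omega$ with $\Psi'\circ S'=S$. Since both composition maps are injective, $\Psi$ and $\Psi'$ are mutually inverse. By H.~Cartan's theorem \cite{FV}, a biholomorphic map between unit balls of Banach spaces that fixes $0$ is the restriction of a linear isometry. So $\Psi$ is a linear isometry at each level. Being an nc-map, it is the amplification of its first level $T$.
\end{proof}

\section{The polyball}\label{polyball}

Now let $B=B^d$, and let $G=\Sym_d$ act by $(\ga x)^i=x^{\ga\inv(i)}$. A \emph{configuration} $\tau=(\pi,P,Z)$ consists of
\begin{itemize}
\item a unitary representation $\pi$ of $\Sym_d$ on a Hilbert space $K$;
\item orthogonal projections $P_1,\dots,P_d$ with sum $1$ and $\pi(\ga)P_i\pi(\ga)^*=P_{\ga(i)}$;
\item a contraction $Z$ that commutes with $\pi$ and satisfies $Ze=0$.
\end{itemize}
For a nonempty word $w$ define an operator on $eK$ by
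\[
m_w(\tau)=eP_{w_1}ZP_{w_2}Z\cdots ZP_{w_k}e .
\]
Let $\A_d$ be the closed linear span of the functions $m_w$, with matrix norms given by the supremum over all $\tau$.

\begin{theorem}\label{poly}
Under pointwise multiplication $\A_d$ is a unital operator algebra, and $g\mapsto\sum_wg_wm_w$ extends to a complete isometry of $E_G$ onto $\A_d$. With this identification, and with $x_P=\sum x^i\otimes P_i$,
\[
S(x)(\tau)=e\,x_P(1-Zx_P)\inv e .
\]
Moreover $\A_2$ is the disc algebra, while $\A_d$ is noncommutative for $d\geq3$.
\end{theorem}
\begin{proof}
The sum of the $m_i$ over the one-letter words is the identity. We have $P_ieP_j=\frac1{d!}\sum_{\ga(j)=i}P_i\pi(\ga)$. Moving $\pi(\ga)$ to the right gives, for any words $w,w'$,
\[
m_{wi}\,m_{jw'}=\frac1{d!}\sum_{\ga(j)=i}m_{w\,i\,\ga(w')} .
\]
So $\A_d$ is a unital algebra.

The pencil $L_\tau(x)=(e+Z)x_P$ is contractive and covariant, and $L_\tau[w]=m_w(\tau)$. So the map in the statement is completely contractive, and \eqref{SL} gives the formula for $S$. By Lemma \ref{first}(2), $\sum_{|w|=k}x^w\otimes m_w$ lies in $W_k\otimes\A_d$. Applying to it the functional on $W_k$ that extracts the coefficient of a given monomial shows that each $m_w$ is in the range.

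Conversely, let $L$ be any contractive pencil on $K$, covariant for $\pi$. By Wittstock's factorization of complete contractions on a $C^*$-algebra \cite[Theorem 8.4]{paulsen}, $L_i=\alpha P_i'\beta$, where $\alpha,\beta$ are contractions and the $P_i'$ are orthogonal projections with sum $1$ on a space $K'$. The pencil induced by $x_{P'}$ on $L^2(G,K')$ is $x_P$, where $P_i$ is multiplication by $\ga\mapsto P'_{\ga\inv(i)}$. Define contractions
\[
(\tilde\beta\xi)(\ga)=\beta\pi(\ga)^*\xi,\qquad\tilde\alpha f=\int\pi(\ga)\alpha f(\ga)\,d\ga .
\]
They intertwine $\pi$ with left translation, and
\[
\tilde\alpha\,x_P\,\tilde\beta=\int\pi(\ga)L(\ga\inv x)\pi(\ga)^*d\ga=L(x).
\]
Left translation, $P$ and $Z=\tilde\beta q\tilde\alpha$ form a configuration $\tau$, and $L[w]=\tilde\alpha\,m_w(\tau)\tilde\beta$ on $eK$. Hence $\|g(L)\|\leq\|g(L_\tau)\|$, and the map is a complete isometry.

Let $d=2$. Among the monomials in $u$ and $v$, the projection $Q$ fixes those in which $v$ occurs an even number of times, but an odd number of times in each nonempty proper initial segment. It annihilates the others. So we may take $S$ to be the map \eqref{AYmap}. In a configuration, the unitary $P_1-P_2$ interchanges $eK$ and $qK$. Identifying these spaces by it, we have
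\[
x_P=\begin{bmatrix}u&v\\v&u\end{bmatrix},\qquad Z=\begin{bmatrix}0&0\\0&T\end{bmatrix},
\]
where $T$ is an arbitrary contraction. Thus $g(L_\tau)=\sum_jg^j\otimes T^j$. By von Neumann's inequality, $\A_2$ is the disc algebra.

Let $d\geq3$. Take $K=L^2(G)\otimes\C^2$ with left translation, and let $P_i$ be multiplication by the indicator function of $\{\ga:\ga(1)=i\}$. Let $\chi\in L^2(G)$ be the indicator function of $\{\ga:\ga(1)=1\}$ minus its mean. Its right translates span a copy $N$ of the standard irreducible representation, of dimension $d-1\geq2$. The right translations generate a direct sum of matrix algebras. One summand restricts isomorphically onto the operators on $N$ and annihilates the constants. So every contraction on $N\otimes\C^2$ is the restriction of an admissible $Z$.

In an orthonormal basis of $N$ that begins with $\chi/\|\chi\|$, let this contraction have upper left corner $\left[\begin{smallmatrix}a&b\\c&0\end{smallmatrix}\right]$, with small $a,b,c\in\M_2$, and zeros elsewhere. The elements $eP_1ZP_1e$ and $eP_1Z^2P_1e$ of $\A_d$ take the values $\|\chi\|^2a$ and $\|\chi\|^2(a^2+bc)$. These do not commute if $a$ and $bc$ do not.
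\end{proof}

\begin{corollary}
In the theorem of Agler and Young \cite[Theorem 5.1]{AY}, the analytic nc-function $\Phi$ is uniquely determined by $\ph$. For $d\geq3$, the ball $\Omega$ in Theorem \ref{intro2} for $\Sym_d$ and $B^d$ cannot be taken to be the ball of the disc algebra with $S(0)=0$.
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{main}(2) with $d=2$. The second follows from Proposition \ref{rigid} and Theorem \ref{poly}, because unital operator algebras that are completely isometric as operator spaces are isomorphic as algebras \cite[Section 4.5]{BLM}.
\end{proof}

\section{Unbounded functions}\label{unbounded}

In this section $G$ is a \emph{finite} subgroup of $GL_d(\C)$ and $D\subset\M^d$ is a $G$-invariant nc-domain. Let $\Gamma$ be the nc-set of direct summands of points of $S(D)$, including those points themselves. An \emph{analytic disc} in $\Gamma$ is a map from $\D$ to $\Gamma\cap\M_n^\infty$ with analytic co-ordinates. A function on $\Gamma$ is \emph{analytic} if its composition with every analytic disc is analytic.

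\begin{theorem}\label{unbdd}
Suppose that $D$ is hereditary and disc-convex.
\begin{enumerate}
\item The map $\Phi\mapsto\ph=\Phi\circ S$ is a bijection from the nc-functions on $\Gamma$ onto the invariant nc-functions on $D$. It preserves the supremum norm of matrix-valued functions.
\item $\Phi$ is analytic if and only if $\ph$ is analytic.
\end{enumerate}
\end{theorem}

The difficulty in (2) is that the size of the matrices needed to represent the points of an analytic disc can drop at isolated points. We need a lemma to get past such points.

\begin{lemma}\label{similar}
Let $D$ be hereditary and disc-convex, and let $Y$ be an $\M_N^d$-valued function analytic near the disc $|t|\leq\rho$. If $Y(t)$ is similar to a point of $D$ for $|t|=\rho$, then so is $Y(0)$.
\end{lemma}
\begin{proof}
For $y\in\M_N^d$ let $C(y)$ be the cone of positive definite matrices $A$ such that $A^{1/2}yA^{-1/2}\in D$. By polar decomposition it is nonempty when $y$ is similar to a point of $D$. It is also convex. Indeed, if $A_1,A_2\in C(y)$ and $A=A_1+A_2$, the isometry
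\[
\begin{bmatrix}A_1^{1/2}\\A_2^{1/2}\end{bmatrix}A^{-1/2}
\]
intertwines $A^{1/2}yA^{-1/2}$ with $\bigoplus_jA_j^{1/2}yA_j^{-1/2}\in D$, and $D$ is hereditary.

The condition $A\in C(y)$ is open in the pair $(y,A)$. A partition of unity therefore gives a continuous choice $A(t)\in C(Y(t))$ for $|t|=\rho$, and by uniform approximation we may take $A$ to be a trigonometric polynomial. By the matrix Fej\'er--Riesz theorem \cite{RR}, $A=s^*s$ on the circle for a matrix polynomial $s$ that is invertible on the closed disc. On the circle, $sYs\inv$ is unitarily equivalent to $A^{1/2}YA^{-1/2}$, and so lies in $D$. By disc-convexity, $s(0)Y(0)s(0)\inv\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbdd}]
(1) Let $\ph$ be invariant and $x\in D$. Apply Lemma \ref{alg} to $\bigoplus_\ga\ga x$ and average the resulting polynomial over $G$. We obtain $f\in\PP^G$ with $\ph(x)=f(x)$. If $S(x)=g\oplus h$, it follows that $\ph(x)=g\ev f\oplus h\ev f$. Define $\Phi(g)$ to be the first block of $\ph(x)$.

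Suppose also $S(x')=g'\oplus h'$. Applying the argument to $x\oplus x'$ gives a single $f\in\PP^G$ for which the first blocks of $\ph(x)$ and $\ph(x')$ are $g\ev f$ and $g'\ev f$. Since $f$ is a polynomial in the $s_j$, this shows that $\Phi$ is well defined and respects intertwinings. Clearly $\Phi\circ S=\ph$. Any nc-function on $\Gamma$ with this property satisfies $\Phi(g)\oplus\Phi(h)=\ph(x)$, which gives both uniqueness and the equality of norms.

(2) If $\Phi$ is analytic, then $\ph$ is analytic on complex lines, and hence analytic by Hartogs' theorem. Conversely, let $\ph$ be analytic and let $t\mapsto g(t)\in\M_n^\infty$ be an analytic disc in $\Gamma$. It suffices to prove that $\Phi(g(t))$ is analytic near $t=0$.

For $f\in\PP$ put $\mu_t(f)=g(t)\ev{Rf}$, an analytic function of $t$. For fixed $t$, choose $x\in D$ with $S(x)=g(t)\oplus h$. Let $X=\bigoplus_\ga\ga x\in D$ and $V\xi=|G|^{-1/2}\bigoplus_\ga(\xi\oplus0)$. Then
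\begin{equation}\label{moments}
\mu_t(f)=V^*f(X)V\quad(f\in\PP),\qquad\Phi(g(t))=V^*\ph(X)V .
\end{equation}
So the Hankel matrix $\mathcal H(t)=[\mu_t(x^wx^{w'})]$, indexed by all words including the empty one, has finite rank for each $t$. For each $N$, the set where the rank is at most $N$ is either countable or all of $\D$. Hence the rank has a finite maximum $N$. Fix an $N\times N$ minor that is not identically zero.

We now apply the usual Hankel construction of a minimal realization \cite{BR}, but over the ring $\mathcal O$ of germs of analytic functions at $0$. Let $\mathcal N$ be the $\mathcal O$-module generated by the columns of $\mathcal H$, regarded as the linear maps
\[
\PP\to\mathcal O^n,\qquad f\mapsto\mu(fx^{w'})\xi\qquad(\xi\in\C^n).
\]
Over the field of fractions of $\mathcal O$, every row of $\mathcal H$ is a combination of the $N$ rows of our minor. So restriction to those rows embeds $\mathcal N$ in $\mathcal O^N$. As $\mathcal O$ is a principal ideal domain, $\mathcal N$ is free of rank $N$. Define $\mathcal O$-linear maps $Y^i:\mathcal N\to\mathcal N$, $\iota:\mathcal O^n\to\mathcal N$ and $\kappa:\mathcal N\to\mathcal O^n$ by
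\[
(Y^i\nu)(f)=\nu(fx^i),\qquad(\iota\xi)(f)=\mu(f)\xi,\qquad\kappa\nu=\nu(1).
\]
In a basis of $\mathcal N$ these become matrices, analytic near some disc $|t|\leq\rho$, such that
\begin{equation}\label{hankel}
\mu_t(f)=\kappa(t)f(Y(t))\iota(t)\qquad(f\in\PP).
\end{equation}
Choose $\rho$ so that our minor has no zero on $|t|=\rho$.

Fix $t$ on this circle, with $X,V$ as in \eqref{moments}. Since $\mathcal H(t)$ has rank $N$, the vectors $f(Y(t))\iota(t)\xi$ span $\C^N$, and the matrices $\kappa(t)f(Y(t))$ have no common null vector. Let $H_1$ be the span of the vectors $f(X)V\xi$. By \eqref{moments} and \eqref{hankel},
\[
f(X)V\xi\mapsto f(Y(t))\iota(t)\xi
\]
defines a linear map of $H_1$ onto $\C^N$ that intertwines $X$ with $Y(t)$. If $H_2$ is its kernel, then $Y(t)$ is similar to the compression of $X$ to $H_1\ominus H_2$, which lies in $D$.

By Lemma \ref{similar}, after a constant change of basis we have $Y(0)\in D$, and so $Y(t)\in D$ for $t$ near $0$. For such a $t$, with the corresponding $X$, Lemma \ref{alg} gives a polynomial $f$ that agrees with $\ph$ at $X\oplus Y(t)$. Then \eqref{moments} and \eqref{hankel} yield
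\[
\Phi(g(t))=\mu_t(f)=\kappa(t)\,\ph(Y(t))\,\iota(t),
\]
and the right-hand side is analytic in $t$.
\end{proof}

It remains to describe $\Gamma$. Call $g\in\M_n^\infty$ \emph{rational} (relative to $D$) if it is realized by a covariant tuple $X$ whose block $X_{22}$ belongs to $D$ or is absent. Let $\Rat_D$ be the set of rational scalar sequences.

For $\Sym_2$ and $B^2$, a covariant tuple has $u=\left[\begin{smallmatrix}a&0\\0&a'\end{smallmatrix}\right]$ and $v=\left[\begin{smallmatrix}0&b\\c&0\end{smallmatrix}\right]$, and it realizes the Taylor coefficients of $a+zb(1-za')\inv c$. So in this case $\Rat_D$ consists of the rational functions with no poles in the closed unit disc.

\begin{theorem}\label{range}
Suppose that $D$ is matrix convex and contains $0\in\C^d$.
\begin{enumerate}
\item $\Gamma$ is the smallest matrix convex set containing $S(D)$.
\item $\Rat_D$ is a vector space, and $\M_n(\Rat_D)$ is the set of rational points of $\M_n^\infty$. It contains $\Gamma\cap\M_n^\infty$, which meets each of its finite-dimensional subspaces in an open set.
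\item If $D$ is an operator ball, then $\Gamma$ is the set of rational points of $\Omega$, and it is dense in $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\Gamma'\subset\Gamma$ be the set of sequences realized by covariant tuples in $D$. The tuple $\bigoplus_\ga\ga x$ is covariant for left translation and realizes $S(x)$, so $S(D)\subset\Gamma'$. Clearly $\Gamma'$ is closed under direct sums. By Lemma \ref{first}(1), if $X$ realizes $g$ and $\alpha,\beta$ are scalar matrices, then
\begin{equation}\label{module}
(\alpha\oplus1)X(\beta\oplus1)\quad\text{realizes}\quad\alpha g\beta .
\end{equation}
Taking $\beta$ isometric and $\alpha=\beta^*$, we see that $\Gamma'$ is matrix convex. It therefore contains all direct summands of its points, and $\Gamma'=\Gamma$. For the same reason, every matrix convex set containing $S(D)$ contains $\Gamma$.

(2) If $X$ and $X'$ realize $g$ and $h$ in $\M_n^\infty$, then by Lemma \ref{first}(1) the covariant tuple
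\begin{equation}\label{sum}
\begin{bmatrix}X_{11}+tX'_{11}&X_{12}&t\eps\inv X'_{12}\\X_{21}&X_{22}&0\\ \eps X'_{21}&0&X'_{22}\end{bmatrix}
\end{equation}
realizes $g+th$. This and \eqref{module} show that the rational points form vector spaces which are stable under $g\mapsto\alpha g\beta$. Hence these spaces are the $\M_n(\Rat_D)$. Points of $\Gamma$ are rational, since $X_{22}$ is a compression of $X$.

If $X\in D$ and $X'_{22}\in D$, the tuple \eqref{sum} is close to $X\oplus X'_{22}\in D$ when first $\eps$ and then $t$ are small. So $g+th\in\Gamma$ for small $t$. Since the levels of $\Gamma$ are convex, they are open in every finite-dimensional subspace.

(3) We have $\Gamma\subset\Omega$ by Theorem \ref{main}(1), and so $\Rat_D\subset E_G$ by (2). By \eqref{module}, $\alpha g\beta\in\Gamma$ whenever $g\in\Gamma$ and $\alpha,\beta$ are contractions. The gauges $|g|=\inf\{t>0:g\in t\Gamma\}$ on the spaces $\M_n(\Rat_D)$ thus satisfy Ruan's axioms. They are norms because $|g|\geq\|g\|$, and $\Gamma=\{g:|g|<1\}$ by (2).

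Let $\Lambda:\Rat_D\to\M_m$ be completely contractive for $|\cdot|$. Its amplification is an $\M_m$-valued nc-function on $\Gamma$, bounded by $1$. By Theorem \ref{main}, $\Lambda\circ S=\Phi\circ S$ for an analytic nc-function $\Phi$ on $\Omega$ bounded by $1$. By Theorem \ref{unbdd}(1), $\Phi=\Lambda$ on $\Gamma$. So for rational $g\neq0$ we have $\Phi(tg)=t\Lambda(g)$ for small $t$, and hence for all $|t|<1/\|g\|$. It follows that $\|\Lambda(g)\|\leq\|g\|$, and Ruan's theorem gives $|g|=\|g\|$.

Thus $\Gamma$ is the set of rational points of $\Omega$. It is dense because, by Lemma \ref{finite}, every sequence with finitely many nonzero terms is rational.
\end{proof}

\begin{remark}\label{sharp}
(1) Unbounded functions need not factor through $\Omega$. On $B^2$ take $\ph=v(1-u)^{-2}v=\sum_{j\geq1}js_j$, and suppose that $\ph=\Phi\circ S$ with $\Phi$ an analytic nc-function on $\Omega$. Lemma \ref{finite} gives $\Phi(tz^j)=jt$ for small $t$, and hence for all $|t|<1$. Taking $t=1/j$ contradicts the continuity of $\Phi$ at $0$.

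(2) Disc-convexity cannot be omitted from Theorem \ref{unbdd}(2). The symmetric domain $D\subset\M^2$ on which $u$ is invertible is hereditary, and $\ph=vu\inv v$ is symmetric and analytic on it. The disc $g(t)=(1,t,t^2,\dots)$ lies in $\Gamma$: for $t\neq0$ take $u=\left[\begin{smallmatrix}1&0\\0&t\end{smallmatrix}\right]$ and $v=\left[\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right]$, and for $t=0$ take $u=1$ and $v=0$. But $\Phi(g(t))=1$ for $t\neq0$, while $\Phi(g(0))=0$.
\end{remark}

We leave two questions open. Our treatment of unbounded functions uses the finite direct sum $\bigoplus_\ga\ga x$; what is the correct form of Theorems \ref{unbdd} and \ref{range} for infinite compact groups? And are the algebras $\A_d$, $d\geq3$, pairwise non-isomorphic?

\end{document}
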